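# A short proof that Fano threefolds are zero loci of homogeneous bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Biase, Fatighenti and Tanturri proved that the general member of each of the 105 families of Fano threefolds is the zero locus of a general section of a homogeneous bundle on a product of possibly weighted Grassmannians. We derive their theorem from the classification with one elementary construction and one deformation lemma. The bundle is now completely reducible for all 105 families, instead of 85.

## 1. Introduction

We work over $\mathbb C$. Smooth Fano threefolds form 105 deformation families, classified by Iskovskikh and by Mori and Mukai [IP, MM]. We number them as in [DFT]. Mukai described the prime ones of genus at least 6 by means of homogeneous bundles [Mu1, BKM]. Coates, Corti, Galkin and Kasprzyk described all families inside GIT quotients [CCGK].

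De Biase, Fatighenti and Tanturri [DFT, Theorem 1.1] proved that the general member of each family is the zero locus of a general section of a homogeneous bundle $F$ on a product $G$ of possibly weighted Grassmannians. Their statement comes with a convention, explained directly after it and in the Caveat of their §4. One may have $F=F'\oplus\mathcal L$, where the section of the line bundle $\mathcal L$ is taken on the zero locus of $F'$ rather than on $G$. Call this a *two-step* zero locus.

They use two-step loci for five families and weighted factors for three. Their bundle is completely reducible for 85 families. I know of no other proof of their theorem. We prove the following stronger form.

**Theorem.** *For each of the 105 families there are a product $G$ of possibly weighted Grassmannians and a completely reducible homogeneous bundle $F$ on $G$ such that the general member of the family is the zero locus of a general section of $F$. More precisely:*

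1. *For 1–11 and 2–1, one factor of $G$ is $\mathbb P(1,1,1,2,3)$, and $F$ is a sum of sheaves $\mathcal O(d)$ or $\mathcal O(d,e)$, as in [DFT].*
2. *For 4–12 and 5–1, the factors are ordinary Grassmannians and the zero locus is two-step.*
3. *For the other 101 families, the factors are ordinary Grassmannians, $F$ is globally generated, and the section is a general global section.*

Thus the convention of [DFT] is needed for only two of their five families. I do not know whether it can be removed for these two.

**What is simpler.** The proof in [DFT] treats more than sixty families one at a time and takes the remaining models from the literature. Its main difficulty is to cut out projective bundles such as $\mathbb P(\mathcal O\oplus\mathcal O(-2))$. This is done with non-split extensions, constructed case by case. The proof also uses Schur functor calculations and computer algebra.

We first add a projective factor to $G$ and pass to the graph of a morphism. This makes any globally generated line bundle on $G$ tautological, and the extensions disappear. Double covers and determinantal blow-ups then follow together, and most families can be read directly from the classification. No computer calculation is needed, and no result of [DFT] or [CCGK] is used.

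**Credit.** The equation of a graph is a case of [BFMT, Lemma 3.1]. Projective bundles of tautological bundles are cut out as in [Ka, §3] and [DFT, §2]. The description of a determinantal blow-up is standard [Ku, Lemma 2.1]. The new point is their combination in Proposition 1, and we include their short proofs. The model for 1–6 and most rows of Table 2 correspond to models in [CCGK, DFT].

## 2. The construction

### 2.1. Special sections suffice

The moduli stack $\mathcal M$ of a family is connected and of finite type. It is smooth, because $H^2(X,T_X)=0$ by Kodaira–Nakano vanishing. Hence it is irreducible.

Fix $(G,F)$. Let $\Omega\subset H^0(G,F)$ be the open set of sections whose zero scheme is a smooth Fano threefold of codimension $\operatorname{rk}F$. Suppose that these threefolds include a Zariski dense set of members of $\mathcal M$. Since $\Omega$ is irreducible, we obtain a dominant morphism $\Omega\to\mathcal M$. By Chevalley's theorem, the image of every nonempty open subset of $\Omega$ then contains a dense open subset of $\mathcal M$. This is the assertion of the theorem.

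It therefore suffices to cut out a dense set of members by *some* sections of one fixed $F$.

### 2.2. Presentations

Let $G=\prod\operatorname{Gr}(k_j,V_j)$, with tautological subbundles $\mathcal U_j$ and quotient bundles $\mathcal Q_j$. Call a bundle on $G$ *good* if it is a direct sum of globally generated irreducible homogeneous bundles. The bundles $\mathcal U_j^\vee$ and $\mathcal Q_j$ are good, as are all globally generated line bundles. Goodness is preserved by external tensor products and by twisting with a good line bundle.

If $M$ is good and $L$ is a good line bundle, then

$$H^0(G,M)\otimes H^0(G,L)\longrightarrow H^0(G,M\otimes L)\quad\text{is surjective.}\tag{1}$$

Indeed, for irreducible $M$ the map is nonzero and equivariant, and its target is irreducible by Borel–Weil.

A *presentation* of a smooth variety $Y$ is a realisation of $Y$ as the zero scheme in some $G$ of a section of a good bundle of rank $\operatorname{codim}Y$. A section over $Y$ of a bundle given on $G$ is *ambient* if it extends to $G$. A *form* is an ambient section of a good line bundle.

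A smooth zero scheme in $Y$ of an ambient section of a good bundle, of the expected codimension, is again presented: add that bundle as a summand.

We write $\mathbb P(N)$ for the bundle of lines in $N$, and $\xi$ for the class of $\mathcal O_{\mathbb P(N)}(1)$. Call a pair $(N,M)$ of bundles on $G$ *admissible* in either of two cases:

- $N^\vee$ is a sum of good line bundles and $M$ is good;
- $N=\mathcal U_j$ and $M$ is a good line bundle.

**Proposition 1.** *Let $Y\subset G$ be presented and let $(N,M)$ be admissible. Then $\mathbb P_Y(N)$ has a presentation in a product $G\times G'$ such that $\xi$ comes from a good line bundle. For $k\ge0$, every ambient section of $\operatorname{Sym}^kN^\vee\otimes M$ induces an ambient section of $M(k\xi)$.*

*Proof.* Let $L$ be a good line bundle, and put $V_L=H^0(G,L)^\vee$. On $G\times\mathbb P(V_L)$, the composite

$$L^{-1}\longrightarrow V_L\otimes\mathcal O\longrightarrow\mathcal Q$$

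is a section of the good bundle $L\boxtimes\mathcal Q$. Its zero scheme is the graph of $G\to\mathbb P(V_L)$, which has codimension $\operatorname{rk}\mathcal Q$. On the graph, $L^{-1}$ is the tautological subbundle of the new factor. (If $L$ is trivial, this factor is a point.)

By adding such factors, we may assume that $N|_Y=\bigoplus\mathcal U_i|_Y$ for tautological bundles $\mathcal U_i\subset V_i\otimes\mathcal O$. Put $V=\bigoplus V_i$ and add the factor $\mathbb P(V)$. The composite

$$\mathcal O_{\mathbb P(V)}(-1)\longrightarrow V\otimes\mathcal O\longrightarrow\bigoplus\mathcal Q_i$$

is a section of the good bundle $\bigoplus\mathcal Q_i\boxtimes\mathcal O(1)$. Its zero scheme in $Y\times\mathbb P(V)$ is $\mathbb P_Y(N)$, of the expected codimension, and $\mathcal O_{\mathbb P(V)}(1)$ restricts to $\xi$.

Finally, on the original $G$ we have $V^\vee=H^0(G,N^\vee)$. The map

$$\operatorname{Sym}^kV^\vee\otimes H^0(G,M)\longrightarrow H^0(G,\operatorname{Sym}^kN^\vee\otimes M)$$

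is surjective by (1). (For $N=\mathcal U_j$, use that $\operatorname{Sym}^k\mathcal U_j^\vee$ is good, with space of sections $\operatorname{Sym}^kV_j^\vee$.) Its source consists of global sections of $M\boxtimes\mathcal O_{\mathbb P(V)}(k)$, which proves the last claim. ∎

**Corollary 2.** *If $Y$ is presented, then so are:*

**(a)** *the double cover of $Y$ branched along the smooth divisor of a form of degree $2A$, where $\mathcal O(A)$ is good;*

**(b)** *the blow-up of $Y$ along a smooth $C$ of codimension 2 that is cut out by the maximal minors of an ambient map $\varphi:N\to M$, where $(N,M)$ is admissible and $\operatorname{rk}N=\operatorname{rk}M+1$.*

*In particular, (b) applies to a smooth complete intersection of two forms of degrees $A,B$: take $N=\mathcal O(-A)\oplus\mathcal O(-B)$ and $M=\mathcal O$.*

*Proof.* (a) Let $f$ be the form. The cover is the hypersurface $z^2=ft^2$ in $\mathbb P_Y(\mathcal O\oplus\mathcal O(-A))$, where $[z:t]$ are the fibre coordinates. Its equation is a form by Proposition 1.

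(b) By Proposition 1, $\varphi$ gives an ambient section of $M(\xi)$ on $\mathbb P_Y(N)$. Its zero scheme parametrises lines in $\ker\varphi$, so it maps isomorphically to $Y$ away from $C$.

At a point of $C$ the corank of $\varphi$ is one, since otherwise all maximal minors would vanish there to order at least two. Locally, therefore, $\varphi$ is the direct sum of an identity matrix and a row $(f,g)$ generating the ideal of $C$. The zero scheme is locally $\{fu+gv=0\}\subset Y\times\mathbb P^1$. This is the blow-up, and it has the expected codimension. ∎

These constructions only add factors to $G$. Ambient sections thus pull back to ambient sections, and we may blow up several disjoint centres in turn. The resulting pair $(G,F)$ depends only on the bundles involved, not on their sections, as §2.1 requires.

For example, the quartic double solid is presented in $\mathbb P^3\times\mathbb P^9\times\mathbb P^{10}$ by

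$$\mathcal Q_{\mathbb P^9}(2,0,0)\oplus\mathcal Q_{\mathbb P^9}(0,0,1)\oplus\mathcal O(0,0,2).$$

Part (a) also applies to Verra fourfolds, for which [BFMT, §2.4] reports knowing no completely reducible model.

## 3. Proof of the theorem

We use the descriptions of the families in the classification tables [MM; IP, Chapter 12]. Five steps cover $18+21+54+10+2=105$ families.

**Notation.** Let $Q$ be the quadric threefold, viewed as a hyperplane section of $\operatorname{Gr}(2,4)$. Let $B_d$ be a del Pezzo threefold of degree $d\le5$, and let $W\subset\mathbb P^2\times\mathbb P^2$ be the smooth divisor of bidegree $(1,1)$. The letter $h$ denotes a hyperplane class, and $a,b,c$ denote the hyperplane classes of the factors of a product.

Put $P_A=\mathbb P(\mathcal O\oplus\mathcal O(-A))$, with fibre coordinates $[z:t]$. It has disjoint sections $\Sigma_0=\{t=0\}$ and $\Sigma_\infty=\{z=0\}\in|\xi|$. For very ample $A$, it is the blow-up of the vertex of the cone over the base, with exceptional divisor $\Sigma_0$. The base of $P_h$ and $P_{2h}$ is $\mathbb P^2$, and that of $P_a$ and $P_{a\pm b}$ is $\mathbb P^1\times\mathbb P^1$. In particular, $P_h=\operatorname{Bl}_p\mathbb P^3$.

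### Step 1. Picard rank one, and 2–1 (18 families)

The general members of 1–2, 1–3, 1–4, 1–5, 1–7 and 1–13, …, 1–17 are complete intersections in a projective space, in $\operatorname{Gr}(2,5)$ or in $\operatorname{Gr}(2,6)$. Families 1–1 and 1–12 are double covers of $\mathbb P^3$, so Corollary 2(a) applies.

Mukai's descriptions of 1–8, 1–9 and 1–10 [Mu1, BKM] are already presentations. The bundles are, respectively,

$$\wedge^2\mathcal U^\vee\oplus\mathcal O(1)^3\ \text{on}\ \operatorname{Gr}(3,6),\qquad \mathcal Q^\vee(1)\oplus\mathcal O(1)^2\ \text{on}\ \operatorname{Gr}(2,7),\qquad(\wedge^2\mathcal U^\vee)^3\ \text{on}\ \operatorname{Gr}(3,7).$$

A member $X$ of 1–6 is a transverse intersection of the spinor tenfold $S\subset\mathbb P^{15}$ with a $\mathbb P^8$ [Mu1, BKM]. In coordinates $(t,\alpha,y)\in\mathbb C\oplus\wedge^2V\oplus V^\vee$, with $\dim V=5$ and $\wedge^4V\cong V^\vee$, the equations of $S$ are [Mu2]

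$$ty=\alpha\wedge\alpha,\qquad y\lrcorner\,\alpha=0.$$

The $\operatorname{Spin}_{10}$-translates of the hyperplane $t=0$ form a closed tenfold in the dual $\mathbb P^{15}$. This tenfold meets the $\mathbb P^6$ of hyperplanes containing our $\mathbb P^8$, so we may assume that $t=0$ on $\mathbb P^8$.

By the first equation, the hyperplane $t=0$ is tangent to $S$ along $\mathbb P(V^\vee)\subset S$. By transversality, $\mathbb P^8$ misses $\mathbb P(V^\vee)$. It is therefore a graph $y=\lambda(\alpha)$, with $\lambda$ linear, over a hyperplane of $\mathbb P(\wedge^2V)$. The equations now say that $\alpha$ represents a plane $U\subset V$ and that $\lambda(\alpha)|_U=0$. Hence $\mathcal O(1)\oplus\mathcal U^\vee(1)$ presents $X$ in $\operatorname{Gr}(2,5)$.

Family 1–11 consists of the sextics $B_1\subset\mathbb P(1,1,1,2,3)$, which avoid the singular points. Family 2–1 is the blow-up of $B_1$ along the intersection of two divisors of degree one. It is cut out by $\mathcal O(6,0)\oplus\mathcal O(1,1)$ in $\mathbb P(1,1,1,2,3)\times\mathbb P^1$.

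### Step 2. Divisors, projective bundles and double covers (21 families)

Families 2–6, 2–24, 2–32, 2–34, 3–3, 3–17, 3–27 and 4–1 have as general member a product of projective spaces or a divisor in one.

Families 2–35, 2–36 and 3–31 are $P_h$, $P_{2h}$ and $P_{a+b}$.

Families 2–2, 2–18, 3–1 and 2–8 are double covers of $\mathbb P^1\times\mathbb P^2$, $\mathbb P^1\times\mathbb P^2$, $(\mathbb P^1)^3$ and $P_h$. Apply Corollary 2(a) with $A=a+2b$, $a+b$, $a+b+c$ and $\xi+h$, respectively.

Six more families are complete intersections in a bundle $\mathbb P(N)$, and so are presented by Proposition 1:

| Family | Base | $N$ | Degrees of the equations |
|---|---|---|---|
| 3–2 | $\mathbb P^1\times\mathbb P^1$ | $\mathcal O^2\oplus\mathcal O(-a-b)$ | $2\xi+b$ |
| 3–8 | $\mathbb P^1\times\mathbb P^2$ | $\mathcal O\oplus\mathcal O(-a)$ | $\xi+2b$ |
| 2–11 | $\mathbb P^2$ | $\mathcal O^2\oplus\mathcal O(-h)$ | $2\xi+h$ |
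| 2–16 | $\mathbb P^2$ | $\mathcal O^3\oplus\mathcal O(-h)$ | $\xi+h,\ 2\xi$ |
| 2–19 | $\mathbb P^3$ | $\mathcal O^2\oplus\mathcal O(-h)$ | $\xi+h,\ \xi+h$ |
| 3–19 | $\mathbb P^2$ | $\mathcal O^2\oplus\mathcal O(-h)$ | $2\xi$ |

The first two rows are the definitions of these families. The other four are the blow-ups of a line in $B_3$, a conic in $B_4$, a line in $B_4$, and two points of $Q$ not joined by a line in $Q$.

In these four cases, let $\Lambda\subset\mathbb P^n$ be the linear span of the centre. Then

$$\operatorname{Bl}_\Lambda\mathbb P^n=\mathbb P\big(\mathcal O^{\dim\Lambda+1}\oplus\mathcal O(-h)\big)\quad\text{over }\mathbb P^{\,n-\dim\Lambda-1},$$

with hyperplane class $\xi$ and exceptional class $\xi-h$. Choose the equations of the threefold so that some vanish on $\Lambda$ and the rest cut out the centre transversally in $\Lambda$. For 2–16 this is possible because $B_4$ contains no plane. Dividing the equations of the first kind by the equation of the exceptional divisor gives the strict transform, with the degrees listed.

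### Step 3. Blow-ups along curves with explicit equations (54 families)

In Table 1, $(A,B)$ denotes a smooth complete intersection of degrees $A$ and $B$. The letter $T$ denotes a twisted cubic, $L$ a line in $Q$, and $\widetilde T\subset\operatorname{Bl}_p\mathbb P^3$ the strict transform of a twisted cubic through $p$. Each family is obtained by blowing up $Y$ along the disjoint centres listed.

**Table 1.**

| $Y$ | Families and centres |
|---|---|
| $\mathbb P^3$ | **2–4** $(3,3)$; **2–15** $(2,3)$; **2–25** $(2,2)$; **2–27** $T$; **2–28** $(1,3)$; **2–30** $(1,2)$; **2–33** $(1,1)$ |
| $\mathbb P^3$ | **3–6** $(1,1),(2,2)$; **3–12** $(1,1),T$; **3–18** $(1,1),(1,2)$; **3–25** and **4–6**: two and three curves $(1,1)$ |
| $Q$ | **2–7** $(2,2)$; **2–23** $(1,2)$; **2–29** $(1,1)$; **2–31** $L$; **3–10** $(1,1),(1,1)$; **3–15** $L,(1,1)$; **3–20** $L,L$ |
| $B_2,B_3,B_4,B_5$ | **2–3, 2–5, 2–10, 2–14**, respectively: $(1,1)$ |
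| $\mathbb P^1\times\mathbb P^2$ | **3–21** $(b,a+2b)$; **3–22** $(a,2b)$; **4–5** $(b,a+2b),(b,b)$ |
| $\mathbb P^1\times\mathbb P^2$ | **3–28, 4–10, 5–3, 6–1, …, 10–1**: from one to eight curves $(b,b)$ |
| $(\mathbb P^1)^3$ | **4–8, 4–3, 4–13**: $(a+b,ka+c)$ with $k=0,2,3$ |
| $W$ | **3–7** $(a+b,a+b)$; **3–24** $(a,a)$; **4–7** $(a,a),(b,b)$ |
| 2–18 | **3–4** $(b,b)$ |
| 3–19 | **4–4** $(h,h)$ |
| $P_h$ | **3–11** $(\xi+h,\xi+h)$; **3–14** $(\xi,3\xi)$; **3–16** $\widetilde T$; **3–23** $(h,\xi+h)$; **3–26** $(\xi,\xi)$; **3–30** $(h,h)$ |
| $P_{2h}$ | **3–9** $(\xi,4h)$; **3–29**† $(\xi,h)$ |
| $P_a$ | **4–9**† $(\xi,b)$ |
| $P_{a+b}$ | **4–2** $(\xi,2a+2b)$; **4–11**† $(\xi,b)$; **5–2**† $(\xi,2b)$ |

The entries without a dagger restate the descriptions of Mori and Mukai, using the following facts.

- Lines, conics, plane cubics and elliptic quartics in $\mathbb P^3$ are complete intersections. So are conics in $Q$ and plane cubics in $B_3$.
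- The curves $(a,a)$, $(b,b)$ and $(h,h)$ are fibres of maps to $\mathbb P^2$. On 3–19 such a fibre is the strict transform of a conic through the two points.
- A curve of bidegree $(2,1)$ in $\mathbb P^1\times\mathbb P^2$ is the graph of a degree two map from a line to $\mathbb P^1$. A curve of tridegree $(1,1,k)$ in $(\mathbb P^1)^3$ is the graph of a pair of maps of degrees $1$ and $k$.
- On $P_h$, equations of a curve avoiding $p$ simply pull back (3–14, 3–26). For a smooth curve through $p$, we divide them by the equation of the exceptional divisor (3–16, 3–23, 3–30).
- Families 3–9 and 4–2 are cones blown up at the vertex and along a curve in the base $\Sigma_\infty$.
- The curve $T$ is the degeneracy locus of a map $\mathcal O^3\to\mathcal O(1)^2$. If $p\in T$, a row operation makes one row vanish at $p$. Hence $\widetilde T$ is the degeneracy locus of a map $\mathcal O^3\to\mathcal O(\xi)\oplus\mathcal O(h)$.
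- Every line in $Q=\operatorname{LGr}(2,4)$ is the zero locus of a map $\mathcal U\to\mathcal O$.

The four daggered entries come from one classical elementary transformation. Let $\Delta=\{\delta=0\}$ be a smooth divisor in the base. Then

$$\operatorname{Bl}_{\Delta\subset\Sigma_0}P_A\ \cong\ \operatorname{Bl}_{\Delta\subset\Sigma_\infty}P_{A+\Delta}.\tag{2}$$

Indeed, with coordinates $[z':t']$ on $P_A$ and $[z:t]$ on $P_{A+\Delta}$, both sides are the hypersurface $zt'=\delta tz'$ in the fibre product.

Mori and Mukai define the four families by the left side of (2):

- 3–29 has $A=h$ and $\Delta\in|h|$.
- 4–11 has $A=a$ and $\Delta\in|b|$. Here $P_a=\mathbb F_1\times\mathbb P^1$.
- 4–9 and 5–2 have $A=a-b$, with $\Delta\in|b|$ and $\Delta\in|2b|$, respectively. Here $P_{a-b}$ is the blow-up of $\mathbb P^3$ along two disjoint lines.

The right side of (2) gives the entries in the table.

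Every $Y$ in Table 1 was presented in Step 1 or Step 2, and all the equations used are ambient. On the bundles $P_A$ this follows from Proposition 1. On $B_2$, 2–18 and 3–19 the equations are pulled back from a projective space. In the other cases it follows from the Koszul complex of $Y\subset G$; recall that by Bott's theorem $\mathcal O(k)$ and $\mathcal U^\vee(k)$ have no intermediate cohomology on $\operatorname{Gr}(2,n)$. Corollary 2(b) therefore presents all 54 families.

### Step 4. General determinantal curves (10 families)

Let $N^\vee$ and $M$ be globally generated bundles on a smooth threefold $Y$, with $\operatorname{rk}N=\operatorname{rk}M+1$. Put $D=c_1(M)-c_1(N)$. By Bertini's theorem, the degeneracy scheme $C$ of a general map $N\to M$ is a smooth curve or is empty. By Porteous' formula, its class is the degree two part of $c(N^\vee)/c(M^\vee)$. Its ideal has the Hilbert–Burch resolution

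$$0\longrightarrow M^\vee(-D)\longrightarrow N^\vee(-D)\longrightarrow\mathcal I_C\longrightarrow0.\tag{3}$$

**Lemma 3.** *Suppose that $Y$ is projective and rigid, and that*

$$H^1(\mathcal End\,N)=H^1(\mathcal End\,M)=H^2(N\otimes M^\vee)=0.$$

*Then every small deformation of $\operatorname{Bl}_CY$ is the blow-up of $Y$ along the smooth degeneracy curve of a map $N\to M$.*

*Proof.* Small deformations of a blow-up with smooth centre are blow-ups of small deformations of the pair [Ko, FN]. Since $Y$ is rigid, we need only consider a small deformation $C'$ of $C$ in $Y$.

By (3) and the hypotheses, $H^1(N(D)\otimes\mathcal I_C)=0$. By cohomology and base change, the surjection in (3) deforms to a surjection $N^\vee(-D)\to\mathcal I_{C'}$. Its kernel is a small deformation of $M^\vee(-D)$, and is isomorphic to it because $H^1(\mathcal End\,M)=0$. So $\mathcal I_{C'}$ has a resolution (3), and by Hilbert–Burch it is generated by the maximal minors. ∎

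We apply this to the following data. Each $Y$ is rigid.

**Table 2.**

| Family | $Y$ | $N$ | $M$ | $D$ | $\deg C$ | Genus |
|---|---|---|---|---|---|---|
| 2–9 | $\mathbb P^3$ | $\mathcal O^3$ | $\mathcal O(1)\oplus\mathcal O(2)$ | $3h$ | 7 | 5 |
| 2–12 | $\mathbb P^3$ | $\mathcal O^4$ | $\mathcal O(1)^3$ | $3h$ | 6 | 3 |
| 2–13 | $Q$ | $\mathcal O^3$ | $\mathcal O(1)^2$ | $2h$ | 6 | 2 |
| 2–17 | $Q$ | $\mathcal U$ | $\mathcal O(1)$ | $2h$ | 5 | 1 |
| 2–21 | $Q$ | $\mathcal O^5$ | $(\mathcal U^\vee)^2$ | $2h$ | 4 | 0 |
| 2–26 | $Q$ | $\mathcal O^2\oplus\mathcal O(-1)$ | $\mathcal U^\vee$ | $2h$ | 3 | 0 |
| 2–20 | $B_5$ | $\mathcal O^3$ | $\mathcal U^\vee$ | $h$ | 3 | 0 |
| 2–22 | $B_5$ | $\mathcal U$ | $\mathcal O$ | $h$ | 2 | 0 |
| 3–5 | $\mathbb P^1\times\mathbb P^2$ | $\mathcal O^2\oplus\mathcal O(-a-b)$ | $\mathcal O(b)^2$ | $a+3b$ | $(5,2)$ | 0 |
| 3–13 | $W$ | $\mathcal O^3$ | $\mathcal O(a)\oplus\mathcal O(b)$ | $a+b$ | $(2,2)$ | 0 |

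*Vanishing.* Line bundles on $\mathbb P^3$, $Q$ and $B_5$ have no intermediate cohomology. On $Q$ and $B_5$ the same holds for all twists of $\mathcal U\cong\mathcal U^\vee(-1)$, and $H^1(\mathcal End\,\mathcal U)=0$ [Ot, Fa]. This gives the hypotheses of Lemma 3 in the first eight rows. For 3–5, use the Künneth formula. For 3–13, use that a line bundle of degree $-1$ on the fibres of a projection $W\to\mathbb P^2$ has no cohomology.

*Degree and genus.* The same facts and Serre duality show that, in every row, $N^\vee(-D)$ has no cohomology and $M^\vee(-D)$ has none outside degree three. By (3), $C$ is connected, of genus $h^0(M(D+K_Y))$. This gives the last column. The degrees follow from Porteous' formula, since $c_2(\mathcal U)$ has degree 1 on $Q$ and degree 2 on $B_5$.

*Identification.* Except for 2–26, these are the degrees and genera of the centres in the tables of Mori and Mukai. Their additional conditions also hold:

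- For 2–9 and 2–12, the curve is cut out by cubics, by (3).
- For 2–21, it spans $\mathbb P^4$, since (3) gives $H^0(\mathcal I_C(1))=0$.
- For 3–5, the determinant of $\mathcal O^2\to\mathcal O(b)^2$ defines a smooth conic in $\mathbb P^2$. Since $b\cdot C=2$, the projection maps $C$ isomorphically onto it.
- For 3–13, proportionality of the two rows of the matrix defines the graph of an isomorphism $\mathbb P^2\to\mathbb P^2$. So both projections embed $C$.

For 2–26, let $E$ be the exceptional divisor of $X=\operatorname{Bl}_CQ$. By (3), $2h-E$ is globally generated, and it is ample over $Q$. Hence $-K_X=h+(2h-E)$ is ample. We have $(-K_X)^3=54-18-2=34$, and 2–26 is the only family of Picard rank two with this degree.

All pairs in Table 2 are admissible, and all maps $N\to M$ are ambient, as in Step 3. By Lemma 3 and Corollary 2(b), a member of each family and all its small deformations are presented by one pair $(G,F)$. These form a Zariski dense set in $\mathcal M$, so §2.1 applies.

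### Step 5. Families 4–12 and 5–1

Family 4–12 is obtained from $\mathbb P^3$ by blowing up a line $\ell$ and then the fibres over two points of $\ell$.

Family 5–1 is obtained from $Q$ by blowing up a smooth conic $\Gamma$ and then the fibres over three points of $\Gamma$. Let $p$ be one of these points. Blowing up $\Gamma$ and then the fibre over $p$ is the same as blowing up $p$ and then the strict transform of $\Gamma$: both give the blow-up of $\mathcal I_\Gamma\mathcal I_p$. Projection from $p$ identifies $\operatorname{Bl}_pQ$ with the blow-up of $\mathbb P^3$ along a conic, and takes $\Gamma$ to a line $\ell$ disjoint from that conic.

So in both cases we start from a presented $Y_0$, namely $\mathbb P^3$ or 2–30, and blow up a line $\ell$ and then two fibres over it. Present $Y=\operatorname{Bl}_\ell Y_0$ as a divisor of degree $a+h$ in $\mathbb P^1\times Y_0$. Its exceptional divisor $E=\{e=0\}$ has class $h-a$. The two fibres are $\{e=q=0\}$, where $q$ is a quadric on $\mathbb P^3$ cutting out the two points of $\ell$. They form the degeneracy locus of

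$$(e,q):\ N=\mathcal O\oplus\mathcal O(-a-h)\longrightarrow\mathcal O(h-a).$$

By Proposition 1, $\mathbb P_Y(N)$ is presented by a good bundle $F'$. By the local calculation in Corollary 2(b), our threefold is the zero scheme in $\mathbb P_Y(N)$ of a section of the homogeneous line bundle $\mathcal L=\mathcal O(\xi+h-a)$. It is therefore a two-step zero locus of the completely reducible bundle $F'\oplus\mathcal L$.

It remains to see that both sections may be taken general. Pushing forward to $Y$ and then to $\mathbb P^3$ gives

$$H^1(\mathbb P_Y(N),\mathcal L)=H^1(Y,\mathcal O(E))\oplus H^1(Y,\mathcal O(2h))=0.$$

Consider the open set of $s\in H^0(F')$ whose zero scheme $Z(s)$ is smooth of the expected dimension and satisfies $H^1(Z(s),\mathcal L)=0$. Over this set the spaces $H^0(Z(s),\mathcal L)$ form a vector bundle. Its total space is irreducible, so the argument of §2.1 applies with this space in place of $H^0(G,F)$.

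This completes the proof of the theorem. ∎

## References

- [BFMT] M. Bernardara, E. Fatighenti, L. Manivel, F. Tanturri, *Fano fourfolds of K3 type*, arXiv:2111.13030.
- [BKM] A. Bayer, A. Kuznetsov, E. Macrì, *Mukai models of Fano varieties*, arXiv:2501.16157.
- [CCGK] T. Coates, A. Corti, S. Galkin, A. Kasprzyk, *Quantum periods for 3-dimensional Fano manifolds*, Geom. Topol. 20 (2016); arXiv:1303.3288.
- [DFT] L. De Biase, E. Fatighenti, F. Tanturri, *Fano 3-folds from homogeneous vector bundles over Grassmannians*, Rev. Mat. Complut. 35 (2022); arXiv:2009.13382.
- [Fa] D. Faenzi, *Bundles over the Fano threefold $V_5$*, Comm. Algebra 33 (2005); arXiv:math/0407293.
- [FN] A. Fujiki, S. Nakano, *Supplement to "On the inverse of monoidal transformation"*, Publ. Res. Inst. Math. Sci. 7 (1971/72).
- [IP] V. A. Iskovskikh, Yu. G. Prokhorov, *Fano varieties*, Encyclopaedia Math. Sci. 47, Springer, 1999.
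- [Ka] E. Kalashnikov, *Four-dimensional Fano quiver flag zero loci*, arXiv:1808.00311.
- [Ko] K. Kodaira, *On stability of compact submanifolds of complex manifolds*, Amer. J. Math. 85 (1963).
- [Ku] A. Kuznetsov, *Küchle fivefolds of type c5*, Math. Z. 284 (2016).
- [MM] S. Mori, S. Mukai, *Classification of Fano 3-folds with $B_2\ge2$*, Manuscripta Math. 36 (1981/82); erratum, 110 (2003).
- [Mu1] S. Mukai, *Biregular classification of Fano 3-folds and Fano manifolds of coindex 3*, Proc. Nat. Acad. Sci. USA 86 (1989).
- [Mu2] S. Mukai, *Curves and symmetric spaces, I*, Amer. J. Math. 117 (1995).
- [Ot] G. Ottaviani, *Spinor bundles on quadrics*, Trans. Amer. Math. Soc. 307 (1988).
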